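# Uncomputable AGM Contraction: A Short Route through Enumerations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Klumpp and Ribeiro showed that, in compendious logics, a theory has an uncomputable AGM contraction function exactly when it contains infinitely many inequivalent formulae, even if all outcomes must lie in a prescribed finitely representable space that accommodates contraction. We give a short proof of this theorem directly from the AGM postulates. Enumerate the worlds that the theory rules out, and contract a belief by admitting its first counterexample. This is fully rational, stays in the prescribed space, and reveals the enumeration used. As there are uncountably many enumerations, some of these contractions are uncomputable. The proof needs no representation theorem.

## 1 Introduction

A knowledge base that stays in use must at times give up something it entails. *Belief change* studies how to do so while losing as little as possible. The AGM paradigm (Alchourrón, Gärdenfors and Makinson 1985; Gärdenfors 1988) expresses this aim through postulates on an operation called *contraction*. Conceived for classical logics, it has since been carried over to logics without compactness (Ribeiro, Nayak and Wassermann 2018).

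The postulates say which outcomes are acceptable, but not whether a machine can find them. Sauerwald and Beierle (2022) showed that iterated revision can simulate Turing machines, and Gaißer, Klumpp and Ribeiro (2026) found an undecidable rationality condition on preferences in Linear Temporal Logic (LTL). Our concern is the following question.

> **Uncomputability:** On which theories do the postulates admit a contraction function that no Turing machine computes?

Klumpp and Ribeiro (2025) answered it for *compendious* logics, a class that includes LTL: on precisely the non-finitary theories. Their proof extracts from the theory a special set of formulae, called a *cleaving*. It composes the choice function of a given contraction with permutations of the cleaving, and shows by case analyses that composition preserves rationality and full rationality. This takes more than a dozen auxiliary statements, together with three characterisation results of Ribeiro, Nayak and Wassermann (2018).

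We prove the same theorem from three short lemmas. Instead of transforming a given contraction, we write down a family of contractions outright, one for each enumeration of the worlds that the theory excludes. Cleavings, choice functions, composition and the characterisation results all become unnecessary.

The ingredients have a history. Choosing a single best outcome along an ordering is the orderly maxichoice contraction of Alchourrón and Makinson (1982), seen through possible worlds as in Grove (1988). Two facts are closest to our argument: contracting a formula with only one counterexample has a forced outcome, and these outcomes can be assembled along a linear order. Sauerwald and Thimm (2024) use them over a finite propositional signature. Klumpp and Ribeiro use them in their appendix to obtain *one* fully rational contraction, to which they then apply composition. Reading an order off the contraction of a conjunction is familiar from epistemic entrenchment (Gärdenfors and Makinson 1988). That test, the final counting step and the treatment of finitary theories also occur in Klumpp and Ribeiro's proof. Our contribution is to see that varying the linear order already yields the whole theorem, and to verify this from the definitions.

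**Roadmap:** Sections 2 and 3 recall compendious logics and the AGM postulates. Section 4 defines computability, and makes explicit a convention on encodings without which the theorem would be false. Section 5 contains the entire proof. Section 6 discusses what the proof depends on.

## 2 Logics

A *logic* consists of a countable set $\mathit{Fm}$ of formulae, written as words over a finite alphabet, and a consequence operator $\mathit{Cn}$ on sets of formulae. It is *Tarskian* if $\mathit{Cn}$ is extensive, monotone and idempotent. A *theory* is a set $\mathcal K=\mathit{Cn}(\mathcal K)$. Intersections of theories are theories, with the empty intersection read as $\mathit{Fm}$. The *tautologies* are the members of $\mathit{Cn}(\emptyset)$. We put $\mathcal K+\varphi=\mathit{Cn}(\mathcal K\cup\{\varphi\})$, and write $\varphi\equiv\psi$ if $\mathit{Cn}(\{\varphi\})=\mathit{Cn}(\{\psi\})$. A theory *omits* $\varphi$ if it does not contain $\varphi$.

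A theory, or the logic itself, is *finitary* if it has finitely many formulae up to $\equiv$. A *complete consistent theory* (CCT) is a theory $C\ne\mathit{Fm}$ such that $C+\varphi=\mathit{Fm}$ for every $\varphi\notin C$. The CCTs play the part of possible worlds, and $\mathit{CCT}$ denotes the set of all of them.

A logic is *Boolean* if it has the classical connectives with their usual meaning, and satisfies

- **(Worlds)** every theory is the intersection of the CCTs that include it.

Of the connectives we only need conjunction: a theory contains $\varphi\wedge\psi$ iff it contains both $\varphi$ and $\psi$.

**Definition 1 (Compendious Logics).** A logic is *compendious* if it is Tarskian, Boolean, non-finitary, and satisfies

- **(Discerning)** distinct sets of CCTs have distinct intersections.

We fix a compendious logic throughout. By (Worlds), whatever a theory omits is omitted by some CCT including that theory. In particular, every non-tautology is omitted by some CCT. Also by (Worlds), two formulae omitted by the same CCTs are equivalent.

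**Example 2.** An agent reasons about an unknown number $x\in\mathbb N$. The formulae are the Boolean combinations of the atoms $x=n$, and a set entails $\varphi$ if every number satisfying the set satisfies $\varphi$. The theories are the sets $\mathit{Th}(Y)$ of formulae true throughout some $Y\subseteq\mathbb N$. We can recover $Y$, because $\mathit{Th}(Y)$ omits $x\neq n$ iff $n\in Y$. The CCTs are the theories $C_n=\mathit{Th}(\{n\})$, and the logic is compendious.

## 3 AGM Contraction

A *contraction function* on a theory $\mathcal K$ assigns to each formula $\varphi$ a set of formulae $\mathcal K\div\varphi$. It is *rational* if it satisfies (K1)–(K6) below, and *fully rational* if it satisfies (K1)–(K8) (Gärdenfors 1988).

- **(K1)** $\mathcal K\div\varphi$ is a theory. (closure)
- **(K2)** $\mathcal K\div\varphi\subseteq\mathcal K$. (inclusion)
- **(K3)** If $\varphi\notin\mathcal K$, then $\mathcal K\div\varphi=\mathcal K$. (vacuity)
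- **(K4)** If $\varphi$ is not a tautology, then $\varphi\notin\mathcal K\div\varphi$. (success)
- **(K5)** $\mathcal K\subseteq(\mathcal K\div\varphi)+\varphi$. (recovery)
- **(K6)** If $\varphi\equiv\psi$, then $\mathcal K\div\varphi=\mathcal K\div\psi$. (extensionality)
- **(K7)** $(\mathcal K\div\varphi)\cap(\mathcal K\div\psi)\subseteq\mathcal K\div(\varphi\wedge\psi)$.
- **(K8)** If $\varphi\notin\mathcal K\div(\varphi\wedge\psi)$, then $\mathcal K\div(\varphi\wedge\psi)\subseteq\mathcal K\div\varphi$.

## 4 Finite Representation and Computability

A machine can only output a theory by naming it. An *encoding* is a partial map $f$ from the words over some finite alphabet to theories. An *excerpt* is a set $\mathbb E$ of theories. The encoding $f$ *induces* $\mathbb E$ if its image is $\mathbb E$, and then $\mathbb E$ is *finitely representable*. A contraction function *remains in* $\mathbb E$ if all its outcomes belong to $\mathbb E$.

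**Definition 3 (Accommodation).** An excerpt $\mathbb E$ *accommodates rational contraction* if every $\mathcal K\in\mathbb E$ has a rational contraction function that remains in $\mathbb E$.

**Definition 4 (Computability).** A contraction function on $\mathcal K$ is *computable under* $f$ if some Turing machine, given any formula $\varphi$, halts with a word $w$ such that $f(w)=\mathcal K\div\varphi$.

Together with a finitely representable excerpt $\mathbb E$, we fix an encoding that induces it or, more generally, any non-empty countable family of such encodings. *Computable* means computable under one of the fixed encodings.

Some such convention is necessary. The wording of Klumpp and Ribeiro asks only that there exist a suitable encoding inducing $\mathbb E$. If it could be chosen freely after the function, every contraction remaining in $\mathbb E$ would be computable. Indeed, given $f$ inducing $\mathbb E$, put $g(0w)=f(w)$ and $g(1\varphi)=\mathcal K\div\varphi$. Then $g$ induces $\mathbb E$, and the machine need only prefix a $1$ to its input. Their proof counts Turing machines, and so presupposes that the encoding is fixed. We prove the theorem in that sense, with no condition on the fixed encodings. Corollary 11 adds that the encoding may even vary with the function, provided its entailment problem is decidable.

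## 5 Uncomputability from Enumerations

Call a CCT an *alternative* to a theory $\mathcal K$ if it does not include $\mathcal K$. The alternatives are the worlds that $\mathcal K$ rules out. We first show that each is ruled out by a belief that excludes nothing else.

**Lemma 5.** *For each alternative $C$ to $\mathcal K$, there is a formula $\alpha_C\in\mathcal K$ omitted by $C$ and by no other CCT. If $\mathcal K$ is non-finitary, its set of alternatives is countably infinite.*

*Proof.* By (Discerning), $\bigcap\mathit{CCT}$ is a proper subset of $\bigcap(\mathit{CCT}\setminus\{C\})$. Take $\alpha_C$ in the difference, so that $C$ is the only CCT omitting it. Every CCT including $\mathcal K$ then contains $\alpha_C$, and (Worlds) gives $\alpha_C\in\mathcal K$.

The map $C\mapsto\alpha_C$ is injective, so there are countably many alternatives. A CCT that omits a formula of $\mathcal K$ is an alternative, and formulae omitted by the same CCTs are equivalent. Hence a theory with only $n$ alternatives has at most $2^n$ formulae up to equivalence. ∎

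The postulates leave no choice about how to contract $\alpha_C$.

**Lemma 6.** *If $C$ is an alternative to $\mathcal K$, every rational contraction function on $\mathcal K$ satisfies $\mathcal K\div\alpha_C=\mathcal K\cap C$.*

*Proof.* Let $T=\mathcal K\div\alpha_C$, a theory by (K1). As $C$ omits $\alpha_C$, this formula is not a tautology, so $T$ omits it by (K4). Thus some CCT including $T$ omits $\alpha_C$, and this CCT can only be $C$. With (K2), we get $T\subseteq\mathcal K\cap C$.

Any other CCT including $T$ contains $\alpha_C$, and hence includes $\mathcal K$ by (K5). So every CCT including $T$ includes $\mathcal K\cap C$, and (Worlds) gives $\mathcal K\cap C\subseteq T$. ∎

An excerpt that contains $\mathcal K$ and accommodates rational contraction must therefore contain all the theories $\mathcal K\cap C$. We build our contractions from these theories and $\mathcal K$ alone. An *enumeration* of a countably infinite set is a bijection from $\mathbb N$ onto it.

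**Definition 7 (List Contraction).** Let $\mathcal K$ be non-finitary, and let $e$ be an enumeration of its alternatives. Then $\mathcal K\div_e\varphi$ is the first entry of the list
$$\mathcal K,\quad \mathcal K\cap e(0),\quad \mathcal K\cap e(1),\quad \mathcal K\cap e(2),\quad\dots$$
that omits $\varphi$. If no entry omits $\varphi$, then $\mathcal K\div_e\varphi=\mathcal K$.

**Example 8 (continued from Example 2).** Let $\mathcal K=C_0$, so the agent believes $x=0$. The alternatives are $C_1,C_2,\dots$, and we may take $\alpha_{C_n}$ to be $x\ne n$. With the alternatives in this order, contracting $x\neq3\wedge x\neq4$ yields $\mathit{Th}(\{0,3\})$. Had $C_4$ come before $C_3$, the outcome would be $\mathit{Th}(\{0,4\})$.

**Lemma 9.** *Every list contraction $\div_e$ is fully rational.*

*Proof.* All entries are theories included in $\mathcal K$, which gives (K1) and (K2). The list starts with $\mathcal K$, which gives (K3). Equivalent formulae are omitted by the same entries, which gives (K6).

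For (K4), let $\varphi$ be a non-tautology. We need an entry omitting it. If $\varphi\notin\mathcal K$, the first entry does. Otherwise, take a CCT $C$ omitting $\varphi$. It is an alternative, and the entry $\mathcal K\cap C$ omits $\varphi$.

Postulate (K5) is trivial if the outcome is $\mathcal K$. Otherwise $\varphi\in\mathcal K$, and the outcome is $\mathcal K\cap C$ with $\varphi\notin C$. Let $D$ be a CCT including $(\mathcal K\cap C)+\varphi$. Then $D\neq C$, since $\varphi\in D$. If $D$ were an alternative, we would have $\alpha_D\in\mathcal K\cap C\subseteq D$, which is impossible. So every such $D$ includes $\mathcal K$, and (Worlds) gives (K5).

For (K7) and (K8), let $T=\mathcal K\div_e(\varphi\wedge\psi)$. If no entry omits $\varphi\wedge\psi$, then all three outcomes involved equal $\mathcal K$, and both postulates hold. Otherwise, $T$ omits $\varphi$ or $\psi$, while all earlier entries contain both. If $T$ omits $\varphi$, it follows that $T=\mathcal K\div_e\varphi$, which proves (K8). Likewise, if $T$ omits $\psi$, then $T=\mathcal K\div_e\psi$. One of these equalities holds, which proves (K7). ∎

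We can now prove the theorem of Klumpp and Ribeiro (2025), under their standing assumptions.

**Theorem 10.** *In a compendious logic with decidable logical equivalence, let $\mathbb E$ be a finitely representable excerpt that accommodates rational contraction. For every $\mathcal K\in\mathbb E$, the following are equivalent.*

1. *$\mathcal K$ is non-finitary.*
2. *Some rational contraction function on $\mathcal K$ remains in $\mathbb E$ and is uncomputable.*
3. *Some fully rational contraction function on $\mathcal K$ remains in $\mathbb E$ and is uncomputable.*

*Proof.* **(1) ⇒ (3).** By Lemma 5, the alternatives to $\mathcal K$ form a countably infinite set. This set has uncountably many enumerations: fix one and, for any $H\subseteq\mathbb N$, swap the positions $2n$ and $2n+1$ for all $n\in H$. For each enumeration $e$, the function $\div_e$ is fully rational by Lemma 9, and remains in $\mathbb E$ by Lemma 6 and accommodation.

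Let $C$ and $D$ be distinct alternatives. The only entries omitting $\alpha_C\wedge\alpha_D$ are $\mathcal K\cap C$, which contains $\alpha_D$, and $\mathcal K\cap D$, which does not. Therefore
$$C\text{ precedes }D\text{ in }e\quad\Longleftrightarrow\quad\alpha_D\in\mathcal K\div_e(\alpha_C\wedge\alpha_D).$$
So $\div_e$ determines $e$, and there are uncountably many functions $\div_e$. A Turing machine and one of the fixed encodings together determine at most one function, and there are countably many such pairs. Hence some $\div_e$ is uncomputable.

**(3) ⇒ (2).** Fully rational functions are rational.

**(2) ⇒ (1).** Suppose $\mathcal K$ is finitary, and let $\beta_1,\dots,\beta_m$ represent its equivalence classes. Let $\div$ be rational and remain in $\mathbb E$. In any one of the fixed encodings, choose words $w_0$ for $\mathcal K$ and $w_i$ for $\mathcal K\div\beta_i$. On input $\varphi$, a machine tests whether $\varphi\equiv\beta_i$ for some $i$. If so, it outputs $w_i$, which is correct by (K6). If not, then $\varphi\notin\mathcal K$, and it outputs $w_0$, which is correct by (K3). Thus $\div$ is computable. ∎

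The same count applies to a further class of encodings all at once. Say that $f$ has *decidable entailment* if a machine decides $\psi\in f(w)$, given a formula $\psi$ and a word $w$ in the domain of $f$.

**Corollary 11.** *If $\mathcal K$ is non-finitary, all but countably many of the functions $\div_e$ are uncomputable under every encoding with decidable entailment.*

*Proof.* If $\div_e$ is computable under such an encoding, the relation $\{(\varphi,\psi)\mid\psi\in\mathcal K\div_e\varphi\}$ is decidable. This relation determines $\div_e$, and there are only countably many decidable relations. ∎

**Example 12 (continued from Example 8).** Encode $\mathit{Th}(Y)$, for finite $Y$, by writing out $Y$. Let $H$ be the halting set. List $C_1,C_2,\dots$ in order, except that $C_{2n+1}$ and $C_{2n+2}$ trade places when $n\in H$. Contracting $x\ne2n+1\wedge x\ne2n+2$ from $C_0$ then yields $\mathit{Th}(\{0,2n+2\})$ if $n\in H$, and $\mathit{Th}(\{0,2n+1\})$ otherwise. A machine for this fully rational contraction would solve the halting problem.

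## 6 Conclusion

The postulates force every accommodating excerpt to contain the outcome of admitting any single excluded world. They place no constraint on the order in which those worlds are tried. A non-finitary theory excludes infinitely many worlds, so it admits more such orders than there are programs.

The proof uses neither negation nor disjunction. Theorem 10 thus holds in every Tarskian logic with conjunction and decidable equivalence that satisfies (Worlds) and (Discerning). Accommodation is needed only at the theory $\mathcal K$ under consideration. Klumpp and Ribeiro ask whether their results extend to all logics in which rational contraction functions exist. Our argument does not settle this, since it relies on (Worlds) and (Discerning) to isolate single worlds.
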